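\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ex}[defi]{Example}
\def\eps{\varepsilon}
\def\ZK{\mathbb{Z}_K}
\def\E{\mathbb{E}}

\title{An Exponential Lower Bound for\\ Resolution with Dynamic Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
  Symmetries can shorten SAT and QBF proofs exponentially. Szeider's dynamic
  symmetry rules allow any earlier derivation to be reused under a renaming,
  even if it starts from derived clauses. Proving superpolynomial lower bounds
  for these rules has been an open problem for two decades. We construct, in
  polynomial time, formulas with $n$ variables and clauses of logarithmic width
  that require $2^{\Omega(n)}$ steps in each of the three dynamic systems
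  SR-III, SRC-III, and HR-III. The formulas have short proofs in extended
  resolution. We also show that dynamic symmetries with weakening attain the
  power of extended resolution once enough unit clauses on fresh variables are
  added to the input.
\end{abstract}

\section{Introduction}

An argument that has been given once need not be repeated for a symmetric case.
Automated reasoning uses this observation in two ways. Symmetry breaking adds
constraints that remove symmetric copies from the search space~\cite{CGLR}.
Kauers and Seidl~\cite{KS} developed its general theory for quantified Boolean
formulas (QBF), and named the use of symmetries during solving as a direction
for further work. Symmetry rules, which go back to Krishnamurthy~\cite{Kri},
instead let a proof copy one of its own derivations under a renaming. They
underlie techniques such as symmetric explanation learning~\cite{DBB} and have
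been carried over to QBF~\cite{KS2,BB,SSS}. How much can be gained in this way
if symmetries are detected for free at every point of a proof?

The answer depends on which symmetries are admitted. A \emph{global} rule uses
symmetries of the whole input, and a \emph{local} rule uses symmetries between
parts of the input. A \emph{dynamic} rule, introduced by Szeider~\cite{Sze}, may
also use symmetries between sets of derived clauses. Together with three kinds
of renamings, this gives nine extensions of resolution.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & global & local & dynamic\\
\hline
permutations of variables & SR-I \cite{Urq} & SR-II \cite{AU} & SR-III\\
permutations of literals & SRC-I \cite{Urq} & SRC-II \cite{AU} & SRC-III\\
homomorphisms & HR-I \cite{Sze} & HR-II \cite{Sze} & HR-III\\
\hline
\end{tabular}
\end{center}
The references in the table give exponential lower bounds. For the last column,
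no superpolynomial lower bound was known. The problem was restated by Schweitzer
and Seebach~\cite{SS}, and in 2026 by Gaevoy~\cite{Gae}, who lists it as open
even for SR-III. The usual approach is to modify a hard formula until its
clauses have no useful symmetries, but this gives no control over derived
clauses.

In this paper we settle the last column. We construct unsatisfiable formulas
with $n$ variables and $n^{O(1)}$ clauses whose refutations need $2^{\Omega(n)}$
steps in all three systems (Thm.~\ref{thm:main} and Cor.~\ref{cor:main}). The
exponent is optimal up to a constant factor. The bound continues to hold if
weakening, substitution of constants, and a small linear number of extra
variables are allowed, and it carries over to Q-resolution. Some limit on extra
variables is unavoidable unless one proves lower bounds for extended resolution:
with weakening and polynomially many fresh unit clauses, SR-III simulates that
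system (Thm.~\ref{thm:pad}).

Both results come from viewing a renaming as a way of storing information. A
derivation can serve many cases at once only if its variables have room to
record which case is meant. Spare variables provide this room. Our formulas
leave almost none, so a derivation with a wide conclusion can serve only a tiny
fraction of all assignments. We discard these assignments and run an adversary
argument on the rest. The adversary is of the kind familiar from width lower
bounds~\cite{BW}, the discarding of exceptional assignments resembles the method
of~\cite{GGKS}, and Sect.~\ref{sec:thick} adapts the thickness argument of Raz
and McKenzie~\cite{RM}. The main new ingredient is the count in
Sect.~\ref{sec:cap}, which covers all renamings simultaneously.

\section{Dynamic Symmetries}\label{sec:dyn}

We identify $\bot$ and $\top$ with $0$ and~$1$. A clause $C$ is a set of
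literals, possibly containing~$\top$, and $|C|$ is the number of variables
occurring in it. A \emph{tautology} is a clause that no assignment falsifies. A
CNF is a set of clauses. The resolution rule derives $C\lor D$ from $C\lor z$
and $D\lor\neg z$, and weakening derives any superset of a clause. Extended
resolution (ER) may also introduce the three clauses of a definition
$e\leftrightarrow(\ell\land\ell')$, where $e$ is new and $\ell,\ell'$ are
literals over earlier variables.

A \emph{substitution} $\pi$ from $Y$ to $X$ maps every variable in $Y$ to a
literal over $X$ or to a constant. It is applied to a clause literal by literal,
dropping~$\bot$. Clearly $|\pi(C)|\le|C|$. For $x\in\{0,1\}^X$, the assignment
$x\circ\pi\in\{0,1\}^Y$ gives each variable $z$ the value of $\pi(z)$ under~$x$.
Thus $x$ falsifies $\pi(C)$ iff $x\circ\pi$ falsifies~$C$.

The \emph{dynamic symmetry rule}~\cite{Sze,Gae} is the following. Suppose that
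an earlier part of the proof derives $C$ from clauses $D_1,\dots,D_l$, possibly
using this rule itself, and that $\tau(D_1),\dots,\tau(D_l)$ are already
available. Then $\tau(C)$ may be derived in one step. In SR-III, $\tau$ is a
permutation of the variables. In SRC-III it may also negate variables, and in
HR-III it need not be injective. All clauses are over the variables of the
input.
\begin{ex}\label{ex:store}
  Let $\phi$ be any CNF, let $z$ be one of its variables, and add the unit
  clauses $q$ and $\neg r$ on two fresh variables. Write $D[q]$ for the clause
  $D$ with $z$ replaced by~$q$. For $D\in\phi$, the clause $D[q]\lor\neg z$ is a
  weakening of $D$ or of~$q$, and $D[r]\lor z$ is a weakening of $D$ or
  of~$\neg r$. The renaming that negates $z$ and exchanges $q$ with $r$ maps the
  first family to the second. Once $\neg z$ has been derived from the first
  family, $z$ follows in one step. No symmetry of $\phi$ is needed: the value of
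  $z$ is stored in the choice between $q$ and~$r$.
\end{ex}
We prove the lower bound for a more liberal format, in which the reusable parts
are written down separately.
\begin{defi}
  A \emph{modular refutation} of a CNF $\phi$ over a variable set $Y$ is a list
  of \emph{modules}. A module is a sequence of clauses over~$Y$, called
  \emph{lines}. Some lines are marked as \emph{premises}, and the last line is
  the \emph{conclusion}. We write $L=(\Gamma,C)$ for a module with premises
  $\Gamma$ and conclusion~$C$. Every line that is not a premise
  \begin{enumerate}
  \item follows from earlier lines of the same module by resolution or
    weakening, or
  \item is a \emph{call} $\tau(C')$, where $(\Gamma',C')$ is an earlier module
    and $\tau$ is a substitution from $Y$ to $Y$ such that each clause in
    $\tau(\Gamma')$ is a tautology or an earlier line of the current module.
  \end{enumerate}
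  The last module has its premises in $\phi$ and the empty clause as its
  conclusion.
\end{defi}
By induction, the premises of a module imply its conclusion. A refutation of
$\phi$ with $S$ steps in SR-III, SRC-III, or HR-III, with or without weakening,
yields a modular refutation with at most $(S+|\phi|)^2$ lines. Indeed, for each
application of the dynamic rule, in order, we turn the derivation being reused
into a module. The whole refutation becomes the last module.

\section{Watching Pigeons}\label{sec:formula}

Logarithms are binary and $H$ is the binary entropy function. For $\xi\le1/2$,
an $n$-element set has at most $2^{H(\xi)n}$ subsets of size at most~$\xi n$. We
fix positive constants $\omega,\lambda,\alpha,\eps$ and integers $d$ and
$M\ge4$, in this order, such that
\begin{gather*}
  \omega=2^{-27},\qquad 12\lambda+H(8\lambda)\le\omega,\qquad
  65\alpha+H(65\alpha)\le\lambda/2,\\
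  \eps=\alpha/10,\qquad d=\lceil1/\eps\rceil,\qquad H(2/M)\le\eps.
\end{gather*}
The growing parameter is an integer~$K$, always assumed to be sufficiently
large. Let
\[
  s=\lceil(d+3)\log K\rceil,\qquad b=Ms,\qquad n=Kb.
\]
We will use that $7\eps\le\lambda$ and $8\log K\le2s\le\eps b$.

Our formulas say that $K$ pigeons sit in $K-1$ holes. Each pigeon is described
by $b$ bits, and its hole is read from two tables
\[
  p\colon\{0,1\}^b\to\ZK,\qquad
  g\colon\{0,1\}^b\times\{0,1\}^b\to\{1,\dots,K-1\}.
\]
For $A\subseteq\{0,1\}^b$ and $r\in\ZK$, write $A_r=\{a\in A:p(a)=r\}$.
\begin{lem}\label{lem:tables}
  In time $K^{O(1)}$ one can construct $p$ and $g$ such that every subcube
  $A\subseteq\{0,1\}^b$ of dimension $s$ has the following properties.
  \begin{enumerate}
  \item[(a)] For all $m\le d$, all distinct $c_1,\dots,c_m\in\{0,1\}^b$, and all
    holes $h_0,\dots,h_m$, there is $a\in A_0$ with $g(a,a)=h_0$ and
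    $g(c_i,a)=h_i$ for $i=1,\dots,m$.
  \item[(b)] Every $A_r$ is nonempty. For all $c\ne c'$ and all holes $h,h'$, at
    most a fraction $2/K^2$ of the $a\in A_r$ satisfy $g(a,c)=h$ and
    $g(a,c')=h'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose all table entries uniformly and independently. Consider the number of
  $a\in A\setminus\{c_1,\dots,c_m\}$ as in~(a), the size of~$A_r$, and the
  number of $a\in A_r$ as in~(b). In each case, different $a$ involve different
  table entries. Each number is therefore a sum of independent indicators, and
  its mean is at least $(2^s-d)K^{-(d+2)}\ge K/2$. By the Chernoff bound, it is
  within $10\%$ of its mean except with probability $e^{-\Omega(K)}$. There are
  only $K^{O(1)}$ such sums, so with high probability this holds for all of
  them. This gives~(a), and also~(b) because $1.1/(0.9(K-1)^2)\le2/K^2$.

  To find the tables deterministically, apply the method of conditional
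  expectations~\cite{Rag} to the exponential moments in these Chernoff bounds.
  Each moment is a product of independent factors that involve at most $d+2$
  entries each, so its conditional expectations are computable in polynomial
  time. \qed
\end{proof}
Let $X$ be a set of $n$ variables, divided into \emph{blocks} $X_u$ ($u\in\ZK$)
of size~$b$. We use $u$ as the name of both a block and a pigeon. For
$x\in\{0,1\}^X$, let $x_u\in\{0,1\}^b$ be its restriction to~$X_u$, and put
\[
  t_u(x)=u+p(x_u),\qquad h_u(x)=g(x_u,x_{t_u(x)}).
\]
Pigeon $u$ sits in hole $h_u(x)$. If $t_u(x)=v\ne u$, we say that $u$
\emph{watches}~$v$.
\begin{defi}
  For all $u\ne v$ and all $x$ with $h_u(x)=h_v(x)$, the CNF $\phi_K$ contains
  the clause that consists of all literals false under $x$ in the blocks $u$,
  $v$, $t_u(x)$, and~$t_v(x)$.
\end{defi}
The formula $\phi_K$ is unsatisfiable. It has at most $K^22^{4b}=n^{O(1)}$
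clauses, each with at most $4b=O(\log n)$ literals, and it can be constructed in
polynomial time.
\begin{lem}\label{lem:er}
  The formulas $\phi_K$ have ER refutations of polynomial size.
\end{lem}
\begin{proof}
  The statement $h_u(x)=h$ is a disjunction of at most $2^{2b}$ terms, each
  fixing the values of the blocks $u$ and~$t_u(x)$. Abbreviate it by an
  extension variable~$e_{u,h}$. A case distinction over these values proves
  $\bigvee_he_{u,h}$. For $u\ne v$, a term of $e_{u,h}$ and a term of $e_{v,h}$
  either contradict each other or together falsify a clause of~$\phi_K$. This
  proves $\neg e_{u,h}\lor\neg e_{v,h}$. Now apply Cook's refutation of the
  pigeonhole clauses~\cite{Coo}. \qed
\end{proof}
The adversary will keep the pigeons apart on those blocks about which a clause
says much.
\begin{defi}
  For a clause $D$ over~$X$, let $W(D)$ be the set of blocks in which $D$ has
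  more than $b/64$ variables. An assignment $x$ is \emph{consistent} on
  $W\subseteq\ZK$ if
  \begin{enumerate}
  \item[(C1)] the pigeons $u\in W$ with $t_u(x)\in W$ sit in distinct holes, and
  \item[(C2)] every block is watched by at most $d$ pigeons from~$W$.
  \end{enumerate}
\end{defi}
Consistency on $W$ depends only on the blocks in $W$ and is inherited by subsets
of~$W$. We have $|W(D)|\le64|D|/b$, so $|D|\le\omega n$ implies
$|W(D)|\le K/4$.

\section{Thick Sets of Assignments}\label{sec:thick}

The adversary will have to avoid a small set of assignments. The next lemma
shows that it can do so and still move freely within each block.
\begin{lem}\label{lem:thick}
  Let $B\subseteq\{0,1\}^X$ with $|B|\le2^{(1-2\eps)n}$. There is a nonempty set
  $G\subseteq\{0,1\}^X\setminus B$ with the following properties.
  \begin{enumerate}
  \item[(G1)] For all $x\in G$, $u\in\ZK$, and $T\subseteq X_u$ with
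    $|T|\le b/64$, the set $G$ contains a subcube through $x$ of dimension $s$
    whose free variables lie in $X_u\setminus T$.
  \item[(G2)] Every subcube of codimension at most $65\alpha n$ that meets $G$
    contains at least $2^{(1-\lambda/2-2\eps)n}$ points of~$G$.
  \end{enumerate}
\end{lem}
\begin{proof}
  A \emph{box} is a product $\prod_uR_u$, where each $R_u\subseteq\{0,1\}^b$ is
  a subcube of dimension~$2s$. Every point lies in a fraction
  $2^{2sK-n}\le2^{(\eps-1)n}$ of all boxes. First delete the boxes that
  meet~$B$. These form a fraction of at most $2^{-\eps n}$. Then apply the
  following rules for as long as they delete something.
  \begin{enumerate}
  \item Fix $u$, the subcubes $R_v$ for all $v\ne u$, and $a\in\{0,1\}^b$. If
    fewer than $2^{-4s}\binom b{2s}$ subcubes $R_u\ni a$ complete these to a
    surviving box, delete all those boxes.
  \item If a subcube $Q$ of codimension at most $65\alpha n$ contains fewer than
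    $2^{(1-\lambda/2-2\eps)n}$ points covered by surviving boxes, delete all
    boxes that meet~$Q$.
  \end{enumerate}
  Each instance of a rule is applied at most once. For fixed $u$ and
  $(R_v)_{v\ne u}$, there are $2^{b-2s}\binom b{2s}$ boxes and $2^b$ choices
  of~$a$. Hence the first rule deletes a fraction of at most $K4^{-s}$ of all
  boxes. There are at most $2^{(65\alpha+H(65\alpha))n}\le2^{\lambda n/2}$
  choices of~$Q$, so the second rule deletes a fraction of at most
  \[
    2^{\lambda n/2}\cdot2^{(1-\lambda/2-2\eps)n}\cdot2^{(\eps-1)n}=2^{-\eps n}.
  \]
  Some boxes therefore survive. Their union $G$ satisfies~(G2).

  For (G1), take a surviving box containing $x$ and keep its factors outside
  block~$u$. A subcube $R_u\ni x_u$ is determined by its set of $2s$ free
  variables, and a fraction of at least $2^{-4s}$ of these sets give a surviving
  box. The fraction of sets with at least $s$ elements in $T$ is at most
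  $\binom{2s}s64^{-s}<2^{-4s}$. So some surviving box through $x$ has $s$ free
  variables in $X_u\setminus T$. Fix all other variables as in~$x$. \qed
\end{proof}
\begin{lem}\label{lem:seat}
  Suppose $G$ satisfies (G1). Let $x\in G$ falsify a clause $D$ and be
  consistent on a set $W\supseteq W(D)$ with $|W|\le K-2$. Let $v\notin W$. By
  changing at most $s$ bits of~$x_v$, we can obtain a point of $G$ that
  falsifies~$D$, is consistent on $W\cup\{v\}$, and in which $v$ watches no
  block.
\end{lem}
\begin{proof}
  Apply (G1) to block $v$ and the set $T$ of variables of $D$ in this block. We
  obtain a subcube $A\subseteq\{0,1\}^b$ of dimension $s$ such that replacing
  $x_v$ by any $a\in A$ gives a point of $G$ falsifying~$D$.

  Let $u_1,\dots,u_m$ be the pigeons in $W$ that watch~$v$. Then $m\le d$. The
  values $c_i=x_{u_i}$ are distinct because $p(c_i)=v-u_i$. At most $|W|-m$
  pigeons $u\in W$ have $t_u(x)\in W$. Their holes do not depend on~$x_v$, and
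  they leave at least $m+1$ holes free. Lemma~\ref{lem:tables}(a) provides
  $a\in A_0$ that puts $v,u_1,\dots,u_m$ into distinct free holes. This
  gives~(C1), and (C2) is preserved since $p(a)=0$. \qed
\end{proof}

\section{The Capacity of a Module}\label{sec:cap}

From now on, $Y\supseteq X$ is a set of at most $(1+\eps)n$ variables. The
letter $\pi$ always denotes a substitution from $Y$ to~$X$. It describes one way
of applying a module to~$\phi_K$.

Suppose that $K-1$ pigeons fill all the holes, and that the remaining pigeon has
the value $a$ and watches a block with the value~$c$. It then collides with the
occupant of hole $g(a,c)$. A short clause that exposes this collision gives some
information about~$c$. We show that such clauses, taken over many~$a$, nearly
determine~$c$, even if we do not know how their variables are renamed.
\begin{lem}\label{lem:list}
  Let $A\subseteq\{0,1\}^b$ be a subcube of dimension~$s$, let $r\in\ZK$, and
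  let $(D_a)_{a\in A_r}$ be a family of clauses over~$Y$. Call $c\in\{0,1\}^b$ a
  \emph{candidate} for this family if there are a substitution $\pi$ and an
  injective map $\eta$ from holes to blocks such that
  \[
    |\pi(D_a)|\le\omega n\quad\text{and}\quad\eta(g(a,c))\in W(\pi(D_a))
    \qquad\text{for all }a\in A_r.
  \]
  Then there are fewer than $K$ candidates.
\end{lem}
\begin{proof}
  Suppose $c_1,\dots,c_K$ are distinct candidates, with maps $\pi_i,\eta_i$.
  Choose $a\in A_r$ uniformly and consider the random blocks
  $v_i=\eta_i(g(a,c_i))$. By Lemma~\ref{lem:tables}(b), for $i\ne j$ the pair
  $(v_i,v_j)$ takes any given value with probability at most $2/K^2$. Hence
  $v_i$ takes any given value with probability at most $2/K$. For $z\in Y$, let
  $N(z)$ be the number of $i$ for which $\pi_i(z)$ is a literal in block~$v_i$.
  Then
  \[
    \E\,N(z)^2\le K\cdot2/K+K^2\cdot2/K^2=4.
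  \]
  Let $\kappa=2^{-18}$. Call $z$ \emph{frequent} if it occurs in $D_a$ with
  probability at least~$\kappa$, and let $J_a$ be the set of variables of $D_a$
  that are not frequent. Since $|Y|\le2n$, we have $\E|J_a|\le2\kappa n$. The
  Cauchy--Schwarz inequality gives
  \begin{equation}\label{eq:cs}
    \E\sum_{z\in J_a}N(z)\le\Bigl(\E|J_a|\cdot\sum_{z\in Y}\E\,N(z)^2\Bigr)^{1/2}
    \le(2\kappa n\cdot8n)^{1/2}=\frac n{128}.
  \end{equation}

  Now fix~$i$, and let $F_i\subseteq X$ be the set of variables that occur in
  $\pi_i(z)$ for some frequent~$z$. Each of them occurs in $\pi_i(D_a)$ with
  probability at least~$\kappa$, so $|F_i|\le\omega n/\kappa=n/512$. The
  expected number of elements of $F_i$ in block $v_i$ is thus at most
  $(2/K)(n/512)=b/256$. On the other hand, $\pi_i(D_a)$ always has more than
  $b/64$ variables in block~$v_i$, and those outside $F_i$ come from distinct
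  elements of~$J_a$. Summing over~$i$, we find that the left side
  of~\eqref{eq:cs} is at least $K(b/64-b/256)=3n/256$, a contradiction. \qed
\end{proof}
Fix a modular refutation over $Y$ with at most $2^{\eps n}$ lines. For every
module $L=(\Gamma,C)$ and every $y\in\{0,1\}^Y$ falsifying~$C$, choose a premise
$f_L(y)\in\Gamma$ falsified by~$y$. The following relation records which
assignments $x$ the module might be working on when its own variables have the
values~$y$. It does not refer to any particular use of the module.
\begin{defi}
  A \emph{probe} consists of a block~$u$, a subcube $A\subseteq\{0,1\}^b$ of
  dimension~$s$, and a map $\rho$ from a set of at most $4b$ variables of $Y$ to
  literals over~$X_u$. Given a probe, $y\in\{0,1\}^Y$, and $a\in A$, let $y^a$
  be obtained from $y$ by giving each $z$ in the domain of $\rho$ the value that
  $\rho(z)$ has when $x_u=a$.

  For a module $L=(\Gamma,C)$, the set $R_L$ consists of all pairs
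  $(y,x)\in\{0,1\}^Y\times\{0,1\}^X$ such that $y$ falsifies $C$ and, for some
  probe,
  \begin{enumerate}
  \item $y^a$ falsifies $C$ for all $a\in A$, and
  \item for all but at most $\eps K+1$ blocks~$t$, the value $x_t$ is a
    candidate for the family $(f_L(y^a))_{a\in A_{t-u}}$.
  \end{enumerate}
\end{defi}
\begin{lem}\label{lem:cap}
  Every module $L=(\Gamma,C)$ satisfies $|R_L|\le2^{(1+3\eps)n-|C|}$.
\end{lem}
\begin{proof}
  At most $2^{(1+\eps)n-|C|}$ assignments $y$ falsify~$C$. The number of probes
  is at most $K3^b(2b|Y|+1)^{4b}=2^{O(\log^2n)}$. Given $y$ and a probe,
  Lemma~\ref{lem:list} leaves at most $2^KK^K2^{(\eps K+1)b}$ choices for~$x$.
  Since $K(1+\log K)\le\eps n/2$, each $y$ occurs in at most $2^{2\eps n}$
  pairs. \qed
\end{proof}
Thus a module with a wide conclusion is related to few assignments~$x$. We also
need to control wide lines inside a module whose conclusion is narrow.
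\begin{defi}
  A substitution $\pi$ is \emph{heavy} for $L$ if $(x\circ\pi,x)\in R_L$ for at
  least $2^{(1-\lambda)n}$ assignments~$x$. An assignment $x\in\{0,1\}^X$ is
  \emph{bad} if for some module $L=(\Gamma,C)$ one of the following holds:
  \begin{enumerate}
  \item[(B1)] $|C|\ge\alpha n$ and $(y,x)\in R_L$ for some~$y$;
  \item[(B2)] $x$ falsifies $\pi(D)$, where $D$ is a line of~$L$, $\pi$ is heavy
    for~$L$, and $|\pi(D)|>\omega n$.
  \end{enumerate}
\end{defi}
\begin{lem}\label{lem:bad}
  At most $2^{(1-2\eps)n}$ assignments are bad.
\end{lem}
\begin{proof}
  There are at most $2^{\eps n}$ modules, so by Lemma~\ref{lem:cap} at most
  $2^{(1+4\eps-\alpha)n}=2^{(1-6\eps)n}$ assignments satisfy~(B1).

  For (B2), fix~$L$. Call $\pi$ and $\pi'$ \emph{close} if
  $x\circ\pi=x\circ\pi'$ for more than $2^{(1-4\lambda)n}$ assignments~$x$.
  Suppose there were $N=\lfloor2^{3\lambda n-1}\rfloor$ heavy substitutions, no
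  two of them close. Each of them would contribute at least
  \[
    2^{(1-\lambda)n}-N2^{(1-4\lambda)n}\ge2^{(1-\lambda)n-1}
  \]
  pairs $(x\circ\pi,x)\in R_L$ that none of the others contributes. This would
  give $|R_L|\ge2^{(1+2\lambda)n-3}$, contradicting Lemma~\ref{lem:cap}. A
  maximal family of pairwise non-close heavy substitutions therefore has fewer
  than $2^{3\lambda n}$ members. Every heavy $\pi$ is close to a member $\pi'$
  of this family.

  For such $\pi$ and $\pi'$, the condition $x\circ\pi=x\circ\pi'$ is a solvable
  system of linear equations over~$\mathbb F_2$ of rank less than $4\lambda n$.
  Each equation has at most two variables. All variables with a nonzero
  coefficient already appear in a basis chosen among the equations, so they form
  a set $Z$ of size less than $8\lambda n$. If $\pi(z)\ne\pi'(z)$, then these two
  images are not complementary, since the system is solvable, and so their
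  variables lie in~$Z$. It follows that for every clause~$D$, the images
  $\pi(D)$ and $\pi'(D)$ have the same literals over $X\setminus Z$.

  Consequently, an assignment as in (B2) falsifies all literals of $\pi'(D)$
  over $X\setminus Z$, and these involve more than $(\omega-8\lambda)n$
  variables. There are at most $2^{\eps n}$ choices for $(L,D)$, at most
  $2^{3\lambda n}$ for~$\pi'$, and at most $2^{H(8\lambda)n}$ for~$Z$. The
  number of assignments satisfying (B2) is thus at most
  \[
    2^{(\eps+3\lambda+H(8\lambda))n}\cdot2^{(1-\omega+8\lambda)n}
    \le2^{(1+\eps-\lambda)n}\le2^{(1-6\eps)n}.
  \]
  Adding the two bounds proves the lemma. \qed
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We keep the refutation fixed in the previous section. Let $G$ be the set
obtained by applying Lemma~\ref{lem:thick} to the set of bad assignments.
\begin{defi}
  Let $D$ be a clause over~$X$. A \emph{witness} for $D$ is a point of $G$ that
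  falsifies $D$ and is consistent on~$W(D)$. The clause $D$ is \emph{tame} if
  $|D|\le\omega n$ or no point of $G$ falsifies it. It is \emph{safe} if it is
  tame and has no witness.
\end{defi}
Tautologies are safe. We will show that modules preserve safety. The first step
connects witnesses with the relation~$R_L$.
\begin{lem}\label{lem:probe}
  Let $L=(\Gamma,C)$ be a module, and let $\pi$ be such that all clauses in
  $\pi(\Gamma)$ are safe and $\pi(C)$ is tame. Then every witness $x$ for
  $\pi(C)$ is within Hamming distance $sK$ of a point $x^*\in G$ with
  $(x^*\circ\pi,x^*)\in R_L$.
\end{lem}
\begin{proof}
  Let $W=W(\pi(C))$. Since $\pi(C)$ is tame and has a witness, $|W|\le K/4$. At
  least $K/2$ blocks are therefore neither in $W$ nor watched by a pigeon
  from~$W$. Among them choose a block $u$ into which $\pi$ maps at most
  $|Y|/(K/2)\le4b$ variables. Let $\rho$ be the restriction of $\pi$ to these
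  variables.

  Apply Lemma~\ref{lem:seat} successively to all blocks outside $W\cup\{u\}$.
  The result is a point $x^*\in G$ within distance $sK$ of $x$ that falsifies
  $\pi(C)$ and is consistent on $\ZK\setminus\{u\}$. No pigeon watches $u$
  in~$x^*$. The $K-1$ pigeons other than $u$ thus occupy all the holes, and
  their positions do not depend on block~$u$. Let $\eta(h)$ be the one sitting
  in hole~$h$.

  For $a\in\{0,1\}^b$, let $x^a$ be $x^*$ with block $u$ set to~$a$. By (G1)
  there is a subcube $A$ of dimension $s$ such that $x^a$ lies in $G$ and
  falsifies $\pi(C)$ for all $a\in A$. Consider the probe $(u,A,\rho)$ and
  $y=x^*\circ\pi$. Then $y$ and all $y^a=x^a\circ\pi$ falsify~$C$. Put
  $D_a=f_L(y^a)$. The safe clause $\pi(D_a)$ is falsified by $x^a\in G$. Hence
  $|\pi(D_a)|\le\omega n$, and $x^a$ is not consistent on $W(\pi(D_a))$.

  Let $t\ne u$ be a block that is watched in $x^*$ by fewer than $d$ pigeons
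  other than~$u$. This excludes at most $1+K/d\le1+\eps K$ blocks. For
  $a\in A_{t-u}$, pigeon $u$ watches $t$ in~$x^a$, so $x^a$ satisfies (C2) even
  on all of~$\ZK$. It must therefore violate (C1) on $W(\pi(D_a))$. The only
  collision in $x^a$ is between $u$ and the occupant of hole $g(a,x^*_t)$, so
  \[
    \eta(g(a,x^*_t))\in W(\pi(D_a))\qquad\text{for all }a\in A_{t-u}.
  \]
  Thus $x^*_t$ is a candidate for $(D_a)_{a\in A_{t-u}}$, and $(y,x^*)\in R_L$.
  \qed
\end{proof}
\begin{lem}\label{lem:safe}
  Let $L=(\Gamma,C)$ be a module, and let $\pi$ be such that all clauses in
  $\pi(\Gamma)$ are safe and $\pi(C)$ is tame. Then $\pi(C)$ is safe.
\end{lem}
\begin{proof}
  We use induction on the position of $L$ in the list of modules, for all $\pi$
  simultaneously. Suppose that $\pi(C)$ has a witness~$x$.

  First we show that $\pi$ is heavy for~$L$. The point $x^*$ given by
  Lemma~\ref{lem:probe} lies in $G$ and is therefore not bad. By~(B1), we have
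  $|\pi(C)|\le|C|<\alpha n$. Let $Q$ be the subcube of assignments that agree
  with $x$ on the variables of $\pi(C)$ and on all blocks in $W(\pi(C))$. Its
  codimension is at most $65\alpha n$, and all points of $Q\cap G$ are witnesses
  for~$\pi(C)$. By (G2), there are at least $2^{(1-\lambda/2-2\eps)n}$ of them.
  Lemma~\ref{lem:probe} applies to each one, and a Hamming ball of radius
  $sK=n/M$ has at most $2^{\eps n}$ points. We obtain at least
  $2^{(1-\lambda/2-3\eps)n}\ge2^{(1-\lambda)n}$ distinct points $x^*$ with
  $(x^*\circ\pi,x^*)\in R_L$. So $\pi$ is heavy.

  As $G$ contains no assignment satisfying~(B2), it follows that $\pi(D)$ is
  tame for every line $D$ of~$L$. Let $D$ be the first line for which $\pi(D)$
  has a witness, say~$x'$. Such a line exists because of~$C$. It is not a
  premise, and the images of all earlier lines are safe.

  Case~1: $D$ is a weakening of an earlier line~$D'$. Then $x'$ is also a
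  witness for $\pi(D')$, which is impossible.

  Case~2: $D$ is the resolvent of earlier lines $D_1,D_2$ on a variable~$z$. Put
  $W=W(\pi(D))$ and note that $|W|\le K/4$. If $\pi(z)$ is a literal in a block
  $v\notin W$, use Lemma~\ref{lem:seat} to modify~$x'$, and replace $W$ by
  $W\cup\{v\}$. In either case, $x'$ now lies in~$G$, falsifies~$\pi(D)$, and is
  consistent on a set $W$ that contains both $W(\pi(D_1))$ and $W(\pi(D_2))$. It
  falsifies one of $\pi(D_1)$ and $\pi(D_2)$ and is a witness for that clause,
  which is impossible.

  Case~3: $D=\tau(C')$ is a call of an earlier module $(\Gamma',C')$. Every
  clause in $\pi(\tau(\Gamma'))$ is a tautology or the image of an earlier line,
  so it is safe. The clause $\pi(\tau(C'))=\pi(D)$ is tame. By the induction
  hypothesis, applied to the composition of $\pi$ and~$\tau$, it is safe. This
  contradicts the choice of~$D$. \qed
\end{proof}
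\begin{thm}\label{thm:main}
  Let $K$ be sufficiently large. Let $Y\supseteq X$ contain at most $(1+\eps)n$
  variables, and let $\psi$ be a satisfiable CNF over $Y\setminus X$, possibly
  empty. Then every modular refutation of $\phi_K\land\psi$ over $Y$ has more
  than $2^{\eps n}$ lines.
\end{thm}
\begin{proof}
  Suppose there is a refutation with at most $2^{\eps n}$ lines, and construct
  $G$ for it. Let $\pi$ be the identity on $X$ and a satisfying assignment of
  $\psi$ on $Y\setminus X$. It turns the clauses of $\psi$ into tautologies. A
  clause $D\in\phi_K$ has $|D|\le4b\le\omega n$, and every assignment falsifying
  it violates (C1) on~$W(D)$. So $\pi$ maps all premises of the last module to
  safe clauses. The empty clause is tame, and hence safe by
  Lemma~\ref{lem:safe}. But every point of the nonempty set $G$ is a witness for
  it. \qed
\end{proof}
\begin{cor}\label{cor:main}
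  Every refutation of $\phi_K$ in SR-III, SRC-III, or HR-III, with or without
  weakening, has $2^{\Omega(n)}$ steps. These systems are not polynomially
  bounded, and they are exponentially separated from extended resolution.
\end{cor}
\begin{proof}
  By the translation in Sect.~\ref{sec:dyn}, a refutation with $S$ steps
  satisfies $(S+|\phi_K|)^2>2^{\eps n}$. The separation follows from
  Lemma~\ref{lem:er}. \qed
\end{proof}
In terms of the length $N$ of the formula, the bound is $2^{N^{\Omega(1)}}$. It
also applies to QBF. The false formula $\exists X.\phi_K$ admits no universal
reduction, so it requires $2^{\Omega(n)}$ steps in Q-resolution extended by any
of the three dynamic rules. Dually, the true formula $\forall X.\neg\phi_K$
requires $2^{\Omega(n)}$ steps in cube resolution with these rules.

\section{Spare Variables}\label{sec:spare}

Thm.~\ref{thm:main} tolerates $\eps n$ unit clauses on fresh variables. With
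polynomially many, the situation is entirely different, because the idea of
Example~\ref{ex:store} can then be used to simulate extension variables. Padding
has a similar effect on blocked clause addition, as observed by Buss and
Thapen~\cite{BT}. Let $\psi_m$ consist of $5m$ positive and $5m$ negative unit
clauses on distinct fresh variables.
\begin{thm}\label{thm:pad}
  If $\phi$ has an ER refutation with $m$ lines, counting all clauses of~$\phi$,
  then $\phi\land\psi_m$ has a refutation with $O(m^2)$ steps in SR-III with
  weakening. Conversely, a modular refutation of $\phi\land\psi_m$ can be
  translated in polynomial time into an ER refutation of~$\phi$.
\end{thm}
\begin{proof}
  Let $e_1,\dots,e_k$ be the extension variables, and let $\phi^i$ consist of
  $\phi$ and the definitions of $e_1,\dots,e_i$. A \emph{configuration of
  stage}~$i$ consists of
  \begin{itemize}
  \item an injective renaming $\iota$ of the variables of~$\phi^i$,
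  \item a clause $Z$ with $2i$ positive and $2i$ negative literals, and
  \item a set $U$ of $5(k-i)$ positive and $5(k-i)$ negative unit clauses.
  \end{itemize}
  The variables in the image of~$\iota$, in~$Z$, and in $U$ must be pairwise
  distinct variables of $\phi\land\psi_m$. The \emph{premises} of the
  configuration are the clauses in $U$ and the clauses $\iota(D)\lor Z$ for
  $D\in\phi^i$. Any two configurations of the same stage differ by a permutation
  of the variables. We show by downward induction on $i$ that $Z$ can be derived
  from the premises in $O(m(k-i+1))$ steps. For $i=0$, $\iota$ the identity, and
  $U\subseteq\psi_m$, this is the first claim.

  For $i=k$, apply $\iota$ to the resolution refutation of $\phi^k$ and add $Z$
  to every line. Now let $i<k$. Consider an assignment $\gamma$ to the one or two
  variables from which $e_{i+1}$ is defined, and extend it to $e_{i+1}$ according
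  to the definition. Let $Z_\gamma$ be the clause over the $\iota$-images of
  these input variables that excludes~$\gamma$. We form a configuration
  $(\iota',Z',U')$ of stage $i+1$. The map $\iota'$ agrees with~$\iota$, except
  that it sends the input variables and $e_{i+1}$ to distinct variables whose
  unit clauses in $U$ prescribe the values given by~$\gamma$. The clause $Z'$ is
  $Z\lor Z_\gamma$ together with negations of further units from~$U$, chosen so
  that $Z$ gains two positive and two negative literals in total. This uses five
  units, and we choose $U'$ among the remaining ones.

  Each new premise $\iota'(D)\lor Z'$ is a weakening of an old premise. If
  $\gamma$ satisfies~$D$, as it does for the clauses defining~$e_{i+1}$, then the
  new premise contains a unit from~$U$. Otherwise it contains $\iota(D)\lor Z$.
  We derive the new premises for all~$\gamma$. For the first~$\gamma$, we derive
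  $Z'$ by induction. For the others, $Z'$ follows by one application of the
  dynamic rule each. Resolving with units from $U$ gives all the clauses
  $Z\lor Z_\gamma$, and at most three more resolution steps give~$Z$. Apart from
  the one recursive derivation, this takes $O(m)$ steps.

  For the converse, go through the modules in order. For every line $D$ of a
  module $(\Gamma,C)$, prove $\bigwedge\Gamma\to D$ in Frege with the
  substitution rule, using one substitution for each call. Finally substitute
  the satisfying assignment of~$\psi_m$. Substitution Frege is p-simulated by
  extended Frege~\cite{KP}, and hence by~ER. \qed
\end{proof}
By Lemma~\ref{lem:er}, the formulas $\phi_K$ thus become easy for SR-III with
weakening when polynomially many fresh unit clauses are added. More generally, a
superpolynomial lower bound for this system that survives every polynomial
amount of such padding would be a lower bound for extended resolution.

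Several questions remain open. Our clauses have logarithmic width, and the usual
conversion to 3-CNF introduces too many variables for Thm.~\ref{thm:main} to
apply. It would be good to have hard formulas of constant width, and in
particular to decide whether random 3-CNFs are hard. Our substitutions send
variables to literals or constants, whereas the admissible maps of~\cite{KS} may
send them to arbitrary formulas. We do not know a lower bound for a dynamic rule
based on such maps. Finally, the hardness of our QBFs is of propositional
origin. A natural next step is a lower bound for dynamic symmetries that is
caused by quantifier alternation.

\end{document}
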